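\documentclass[11pt,oneside,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathscr E}
\newcommand{\D}{\mathscr D}
\newcommand{\Sn}{\mathcal S}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Snapshots at Arbitrary Times]{The Snapshot Problem for the Euler-Poisson-Darboux Equation at Arbitrary Times}
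\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35Q05, Secondary: 44A35, 33C10, 11J83}

\begin{document}

\begin{abstract}
We consider solutions, even in $t$, of the generalized Euler-Poisson-Darboux equation
$$
\Delta_x u=\frac{\partial^2u}{\partial t^2}+\frac{n-1+2\alpha}{t}\,\frac{\partial u}{\partial t}.
$$
For arbitrary distinct positive times $t_0,\dots,t_k$ we determine which functions occur as the snapshots $u(\cdot,t_0),\dots,u(\cdot,t_k)$, both in $C^\infty$ and in every local Sobolev space. We also find the exact number of derivatives lost to small denominators. When the ratio of two times is a quotient of zeros of the relevant Bessel function, we show that strengthened compatibility conditions characterize the snapshots for all $\alpha$ outside a set of Hausdorff dimension zero. For a residual set of real $\alpha>-n/2$, however, no system of continuous linear conditions does so.
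\end{abstract}

\maketitle

\section{Introduction}

Let $M^tf(x)$ be the average of a function $f$ over the sphere in $\R^n$ with center $x$ and radius $t$. Given two radii $t_0\ne t_1$ and two smooth functions $g_0,g_1$, one may ask for a smooth function $f$ with
\begin{equation}\label{E:two}
M^{t_0}f=g_0,\qquad M^{t_1}f=g_1 .
\end{equation}
By Zalcman's two-radius theorem \cite{Zal}, there is at most one such $f$ unless $t_1/t_0$ is a quotient of zeros of $J_{(n-2)/2}$. Since the two operators commute, $f$ can exist only if
\begin{equation}\label{E:comp0}
M^{t_1}g_0=M^{t_0}g_1 .
\end{equation}

The function $u(x,t)=M^tf(x)$ solves the case $\alpha=0$ of the generalized Euler-Poisson-Darboux (EPD) equation
\begin{equation}\label{E:EPD}
\Delta_x u=\frac{\partial^2u}{\partial t^2}+\frac{n-1+2\alpha}{t}\,\frac{\partial u}{\partial t}.
\end{equation}
The value $\alpha=1$ corresponds to averages over balls, and $\alpha=(1-n)/2$ to the wave equation. Thus \eqref{E:two} is an instance of the \emph{snapshot problem}: to find a solution of \eqref{E:EPD}, even in $t$, with prescribed values at prescribed times.

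Put $\nu=\alpha+(n-2)/2$. Wang, Kakehi, Gonzalez and Christensen \cite[Theorems 6.4 and 6.5]{WKGC} proved that the analogue of \eqref{E:comp0} suffices for all smooth data exactly when $t_1/t_0$ is neither a quotient of nonzero zeros of $J_\nu$ (a \emph{$j_\nu$-rational} number) nor very well approximable by such quotients (a \emph{$j_\nu$-Liouville} number). Their theorem does not say which pairs are snapshots at the exceptional ratios. For $j_\nu$-rational ratios they found a further necessary condition, and raised the question of when a strengthened compatibility condition is sufficient \cite[Remark 6.12]{WKGC}. In the three-snapshot problem for the wave equation, strengthened conditions are always sufficient at rational times \cite{GWKC}.

In this paper we describe the snapshots at any finite collection of times $t_0,\dots,t_k$, with no arithmetic hypothesis, in $C^\infty$ and in every local Sobolev space (Theorem \ref{T:range}). The description consists of explicit convolution equations and the convergence of an explicit series. It yields a necessary and sufficient condition for compatible data to be solvable with a given loss of derivatives (Theorem \ref{T:loss}). For real $\nu$ and almost all times, the loss due to small denominators is any number greater than $1/k$, and it cannot be $1/k$.

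The question about $j_\nu$-rational ratios has a two-sided answer (Corollary \ref{T:answer}). Outside a set of orders $\nu$ of Hausdorff dimension zero, finitely many convolution equations characterize the snapshots at \emph{every} such ratio. But for a residual set of orders $\nu>-1$, the set of snapshots is closed at \emph{no} such ratio, so that no system of convolution equations can describe it. We do not decide which behavior occurs for an individual real order such as $\nu=0$. Theorem \ref{T:range} applies in either case.

Our methods have several antecedents. The reduction to the kernel of a single operator is used in \cite{GWKC}. Interpolation at zeros of Bessel functions underlies the deconvolution formulas of Berenstein, Taylor and Yger \cite{BTY,BY}; see \cite{VV} for a recent inversion formula at ratios which are not $j_\nu$-rational. Series expansions of functions with vanishing ball means, and ratios well approximable by quotients of Bessel zeros, appear in Volchkov's work on the local two-radius theorem \cite{Vol}. Rubin \cite{Rub} studied a related small denominator problem in Sobolev spaces on the sphere.

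Section \ref{S:EPD} recalls the solution of the Cauchy problem. Section \ref{S:Bessel} collects facts on Bessel functions and defines the Diophantine type of a collection of times. In Section \ref{S:mult} we study the convolution operators that we need. The main theorems are stated and proved in Section \ref{S:main}. In Section \ref{S:arith} we determine the type in various cases, including that of $j_\nu$-rational ratios.

\section{The generalized Euler-Poisson-Darboux equation}\label{S:EPD}

Throughout, $n\ge2$, $\alpha\in\C$, and $\nu=\alpha+(n-2)/2$ is not a negative integer. We put
$$
j_\nu(z)=(z/2)^{-\nu}J_\nu(z),\qquad \varphi(z)=\Gamma(\nu+1)\,j_\nu(z),\qquad \beta=\re\nu+\tfrac12 .
$$
The function $\varphi$ is even and entire, and $\varphi(0)=1$. We write $\E$, $\D$, $\E'$, $\D'$ for the usual spaces of functions and distributions on $\R^n$. Let $m_\alpha^t\in\E'$ be the distribution with Fourier-Laplace transform $\varphi(t(\zeta\cdot\zeta)^{1/2})$. The following result is \cite[Theorem 3.2]{WKGC}; the formula goes back to \cite{Bre}, and the uniqueness to work of Lions.

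\begin{theorem}
For $f\in\E$, the function $u(x,t)=(f*m^t_\alpha)(x)$ is the only smooth solution of \eqref{E:EPD} which is even in $t$ and satisfies $u(x,0)=f(x)$.
\end{theorem}

Fix distinct positive times $t_0,\dots,t_k$, with $k\ge1$. The snapshot problem asks for the range of the map
$$
\Sn f=(f*m_\alpha^{t_0},\dots,f*m_\alpha^{t_k}),
$$
which we define for all $f\in\D'$.

We write $\jb z=1+|z|$, and $X\asymp Y$ if $C^{-1}Y\le X\le CY$. Constants may depend on $\nu$ and on the times. For $s\in\R$ the Sobolev norm is given by $\|v\|_s^2=\int\jb\xi^{2s}|\widetilde v(\xi)|^2\,d\xi$. The Fr\'echet space $H^s_\loc$ has the seminorms $\|\chi v\|_s$, $\chi\in\D$, and $\E=\bigcap_sH^s_\loc$.

\section{Bessel functions and their zeros}\label{S:Bessel}

\subsection{Preliminaries on Bessel functions}
Let $Z$ be the set of zeros of $\varphi$. They are nonzero, and they are simple by Bessel's equation. Hankel's expansion \cite[\S7.21]{Wat} gives
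\begin{equation}\label{E:Hankel}
j_\nu(z)=\pi^{-1/2}\Big(\frac z2\Big)^{-\nu-1/2}\Big[\cos\Big(z-\frac{\nu\pi}2-\frac\pi4\Big)+O\Big(\frac{e^{|\im z|}}{|z|}\Big)\Big]
\end{equation}
for $\re z\ge0$ and $|z|\ge1$, locally uniformly in $\nu\in\C$. Put $\gamma=\nu/2-1/4$. By Rouch\'e's theorem, all but finitely many points of $Z$ are of the form $\pm a_m$, where $m$ runs over the large integers, $a_m=a_m(\nu)$ is holomorphic in $\nu$, and
\begin{equation}\label{E:zeros}
a_m=\pi(m+\gamma)+O(1/m),\qquad \frac{da_m}{d\nu}=\frac\pi2+O(1/m),
\end{equation}
locally uniformly in $\nu$. The second estimate follows from the first by Cauchy's inequality. In particular, $Z$ is a separated subset of a horizontal strip.

For real $\nu$ the $a_m$ are real, and McMahon's expansion \cite[\S15.53]{Wat} reads
\begin{equation}\label{E:McMahon}
a_m=\pi(m+\gamma)-\frac{4\nu^2-1}{8\pi(m+\gamma)}+O(m^{-3}).
\end{equation}
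For $\nu>-1$ all zeros are real and $a_m$ is the $m$th positive zero. It is then defined for every $m\ge1$ and is real analytic on $(-1,\infty)$ \cite[Ch.~XV]{Wat}.

\begin{lemma}\label{T:size}
For all $z\in\C$ and $a\in Z$,
$$
|\varphi(z)|\asymp\jb z^{-\beta}e^{|\im z|}\min\{1,\dist(z,Z)\},\qquad |\varphi'(a)|\asymp|a|^{-\beta}.
$$
\end{lemma}

\begin{proof}
We may assume that $\re z\ge0$. If $z$ is large and lies outside the discs $|z-a_m|<1$, the cosine in \eqref{E:Hankel} has modulus $\asymp e^{|\im z|}$, which gives the first estimate. In one of these discs, $\varphi(z)/(z-a_m)$ has no zeros, and its modulus is $\asymp|a_m|^{-\beta}$ on the boundary. The same holds inside, by the maximum principle for this function and its reciprocal. On bounded sets the estimate holds because the zeros are simple. The second estimate follows on letting $z\to a$.
\end{proof}

\subsection{Resonances and Diophantine type}
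Put $\varphi_i(z)=\varphi(t_iz)$. Let $\Lambda$ contain one point from each pair $\pm\lambda$ of zeros of $\varphi_0$. For $\lambda\in\Lambda$ define
$$
\rho(\lambda)=\max_{1\le i\le k}|\varphi_i(\lambda)|,\qquad d(\lambda)=\max_{1\le i\le k}\dist(t_i\lambda,Z).
$$
Both $d(\lambda)$ and $\im\lambda$ are bounded, so Lemma \ref{T:size} gives
\begin{equation}\label{E:rho}
\rho(\lambda)\asymp|\lambda|^{-\beta}d(\lambda).
\end{equation}

\begin{definition}
A point $\lambda\in\Lambda$ is a \emph{resonance} if $d(\lambda)=0$. The set of resonances is denoted by $\Lambda_0$, and the times are \emph{resonant} if $\Lambda_0\neq\emptyset$. Let $\sigma\ge0$. The times are of \emph{type $\sigma$} if there is a $c>0$ such that
$$
d(\lambda)\ge c\,|\lambda|^{-\sigma}\qquad\text{for all }\lambda\in\Lambda\setminus\Lambda_0 .
$$
They are of \emph{finite type} if they are of type $\sigma$ for some $\sigma$.
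\end{definition}

In \cite{WKGC} a number $\theta$ is called $j_\nu$-rational if $\theta=a/b$ with $a,b\in Z$. It is called $j_\nu$-Liouville if it is not $j_\nu$-rational and, for each $N$, one has $|\theta-a/b|<|b|^{-N}$ for some $a,b\in Z$ with $|b|>1$. Thus two times are resonant exactly when their ratio is $j_\nu$-rational. Two nonresonant times are of finite type exactly when their ratio is not $j_\nu$-Liouville.

\section{Bessel Fourier multipliers}\label{S:mult}

Let $\mathcal P$ be the algebra of even entire functions $F$ such that
\begin{equation}\label{E:PW}
|F(z)|\le C\jb z^Ne^{R|\im z|}
\end{equation}
for some $C,N,R\ge0$. We have $|(\zeta\cdot\zeta)^{1/2}|\le|\zeta|$ and $|\im(\zeta\cdot\zeta)^{1/2}|\le|\im\zeta|$ on $\C^n$. By the Paley-Wiener theorem, $F((\zeta\cdot\zeta)^{1/2})$ is therefore the transform of a radial distribution supported in the closed ball $\overline B_R$. We denote convolution with this distribution by $F(D)$. The map $F\mapsto F(D)$ is multiplicative, it sends $z^2$ to $-\Delta$, and $\varphi_i(D)f=f*m_\alpha^{t_i}$.

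If $\chi,\chi_1\in\D$ and $\chi_1=1$ near $\supp\chi+\overline B_R$, then $\chi F(D)v=\chi F(D)(\chi_1v)$. Hence
\begin{equation}\label{E:local}
\|\chi F(D)v\|_s\le C_{\chi,s}\,\|F(D)(\chi_1v)\|_s .
\end{equation}
In particular, by Lemma \ref{T:size}, each $\varphi_i(D)$ maps $H^s_\loc$ continuously to $H^{s+\beta}_\loc$.

For $F\in\mathcal P$ and $\lambda\in\C$, the function $(F(z)-F(\lambda))/(z^2-\lambda^2)$ belongs to $\mathcal P$. It follows that $F(D)$ acts as the scalar $F(\lambda)$ on
$$
\E_\lambda=\{v\in\D':-\Delta v=\lambda^2v\}\subset\E .
$$
For $\lambda\in\Lambda$ we put
$$
\varphi_{i,\lambda}(z)=\frac{\varphi_i(z)-\varphi_i(\lambda)}{z^2-\lambda^2},\qquad A=\varphi_0,\qquad A_\lambda(z)=\varphi_{0,\lambda}(z)=\frac{A(z)}{z^2-\lambda^2}.
$$
By Lemma \ref{T:size},
\begin{equation}\label{E:Al}
|A_\lambda(\lambda)|=\Big|\frac{A'(\lambda)}{2\lambda}\Big|\asymp|\lambda|^{-\beta-1},\qquad
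\Big|\frac{A(z)}{z\mp\lambda}\Big|\le C\,\frac{\jb z^{-\beta}e^{t_0|\im z|}}{\jb{z\mp\lambda}} .
\end{equation}

We first solve the one-snapshot problem without loss of derivatives. The smooth case is \cite[Theorem 5.3]{WKGC}. The proof below rests on an inequality of Logvinenko-Sereda type.

\begin{lemma}\label{T:onto}
The operator $A(D)$ maps $H^s_\loc$ onto $H^{s+\beta}_\loc$ for every $s\in\R$, and it maps $\E$ onto $\E$.
\end{lemma}

\begin{proof}
We claim that for each $\tau\in\R$ and each closed ball $B$,
\begin{equation}\label{E:apriori}
\|v\|_{\tau-\beta}\le C\,\|A(D)v\|_\tau\qquad\text{for all $v\in\E'$ supported in $B$}.
\end{equation}
By mollifying and enlarging $B$, we may assume that $v$ is smooth. Put $w(\xi)=\jb\xi^{2(\tau-\beta)}$. Choose $\eta>0$ so that $A$ has no zeros with $|z|\le2\eta$. For $0<\delta<\eta$ let $U_\delta$ be the set of $x\ge0$ within distance $\delta$ of a zero of $A$. Then $U_\delta\subset(\eta,\infty)$, and $U_\delta$ meets each interval $I=[\eta+l,\eta+l+1]$, $l=0,1,\dots$, in a set of measure $O(\delta)$.

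On each such $I$ we have $\sup_I|h|^2\le C\int_I(|h|^2+|h'|^2)$, and the function $x^{n-1}\jb x^{2(\tau-\beta)}$ varies by a factor bounded independently of $l$. Applying this to $\widetilde v$ along rays, we obtain
$$
\int_{|\xi|\in U_\delta}|\widetilde v|^2w\le C\delta\int\big(|\widetilde v|^2+|\nabla\widetilde v|^2\big)w\le C'\delta\,\|v\|_{\tau-\beta}^2 .
$$
The last step holds because multiplication by a test function equal to a coordinate function near $B$ is bounded on $H^{\tau-\beta}$. Fix $\delta$ with $C'\delta\le1/2$. For $|\xi|\notin U_\delta$, Lemma \ref{T:size} gives $|A(|\xi|)|\ge c\jb\xi^{-\beta}$. This proves \eqref{E:apriori}.

A continuous linear map between Fr\'echet spaces is onto if the inverse image of every bounded set under its transpose is bounded \cite[26.1]{MV}. The transpose of $A(D)$ is $A(D)$. A set is bounded in the dual of $H^s_\loc$ exactly when its elements are supported in a fixed ball and it is bounded in $H^{-s}$. The same description, with some $s$, applies to $\E'$. By the theorem of supports \cite[Theorem 4.3.3]{Hor} and the evenness of $m_\alpha^{t_0}$, the support of $v\in\E'$ lies in the convex hull of $\supp A(D)v$. The criterion therefore follows from \eqref{E:apriori} with $\tau=-s$.
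\end{proof}

Next we analyze the kernel of $A(D)$. If $A(D)v=0$, then
$$
P_\lambda v:=A_\lambda(D)v/A_\lambda(\lambda)
$$
belongs to $\E_\lambda$. From now on $R=t_0+1$, and $\chi_1$ is related to $\chi$ as in \eqref{E:local}.

\begin{lemma}\label{T:kernel}
Let $s,\tau\in\R$ and $\chi\in\D$.
\begin{enumerate}[\rm(a)]
\item For all $v\in\D'$,
$$
\sum_{\lambda\in\Lambda}|\lambda|^2\,\|\chi A_\lambda(D)v\|_{s+\beta}^2\le C\,\|\chi_1v\|_s^2 .
$$
\item For all finite families $v_\lambda\in\E_\lambda$, $\lambda\in\Lambda$,
$$
\Big\|\chi\sum_\lambda v_\lambda\Big\|_s^2\le C\sum_\lambda|\lambda|^{2(s-\tau)}\|\chi_1v_\lambda\|_\tau^2 .
$$
\item If $v\in\D'$ and $A(D)v=0$, then $v=\sum_{\lambda\in\Lambda}P_\lambda v$ in $\D'$. If $v\in H^s_\loc$, the series converges in $H^s_\loc$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\omega_\lambda(z)=\jb{z-\lambda}^{-2}+\jb{z+\lambda}^{-2}$. By \eqref{E:zeros}, the series $\sum_\lambda\omega_\lambda$ converges locally uniformly and is bounded on $\C$.

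Since $2\lambda A_\lambda(x)=A(x)/(x-\lambda)-A(x)/(x+\lambda)$, \eqref{E:Al} gives
$$
|\lambda A_\lambda(x)|^2\le C\jb x^{-2\beta}\omega_\lambda(x),\qquad x\in\R .
$$
Summing over $\lambda$ and using \eqref{E:local}, we get (a).

Let $\psi$ be the Fourier transform of an even function in $C_c^\infty(-1,1)$ with integral $1$. Define
$$
E_\lambda(z)=G_\lambda(z)A_\lambda(z),\qquad G_\lambda(z)=\frac{(\lambda+z)\psi(z-\lambda)+(\lambda-z)\psi(z+\lambda)}{A'(\lambda)} .
$$
Then $G_\lambda\in\mathcal P$ and $G_\lambda(\lambda)=1/A_\lambda(\lambda)$. Thus $E_\lambda$ equals $1$ at $\pm\lambda$ and vanishes at the other zeros of $A$. For every $N$ we have $|\psi(z)|\le C_N\jb z^{-N}e^{|\im z|}$. Moreover, $\jb z/\jb\lambda$ and its reciprocal are at most $\jb{z\mp\lambda}$. So \eqref{E:Al} gives, for every $\kappa\in\R$,
\begin{equation}\label{E:El}
|E_\lambda(z)|\le C_\kappa\Big(\frac{\jb z}{|\lambda|}\Big)^{\kappa}\omega_\lambda(z)\,e^{R|\im z|}.
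\end{equation}

In (b) we have $v_\lambda=E_\lambda(D)v_\lambda$. With $u_\lambda=\chi_1v_\lambda$, it follows that $\chi\sum v_\lambda=\chi\sum E_\lambda(D)u_\lambda$. By \eqref{E:El} with $\kappa=\tau-s$ and the Cauchy-Schwarz inequality,
$$
\jb\xi^{2s}\Big|\sum_\lambda E_\lambda(|\xi|)\,\widetilde u_\lambda(\xi)\Big|^2\le C\sum_\lambda|\lambda|^{2(s-\tau)}\jb\xi^{2\tau}|\widetilde u_\lambda(\xi)|^2 .
$$
Integration over $\xi$ gives (b).

For (c), let $\Sigma=\sum_\lambda E_\lambda$. By \eqref{E:El} with $\kappa=0$, $\Sigma$ belongs to $\mathcal P$ and satisfies \eqref{E:PW} with $R=t_0+1$. The function $(1-\Sigma)/A$ is entire. It belongs to $\mathcal P$, by Lemma \ref{T:size} outside small discs about the zeros of $A$ and by the maximum principle inside them. Hence $A(D)v=0$ implies $v=\Sigma(D)v$. The partial sums of $\Sigma$ converge boundedly on $\R$. So \eqref{E:local} and dominated convergence show that $\chi v=\sum_\lambda\chi E_\lambda(D)v$ in $H^s$ whenever $\chi_1v\in H^s$, which is the case for some $s$. Finally $A_\lambda(D)v\in\E_\lambda$, so $E_\lambda(D)v=G_\lambda(\lambda)A_\lambda(D)v=P_\lambda v$.
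\end{proof}

\section{The snapshot problem for the generalized EPD equation}\label{S:main}

For a tuple of distributions $g=(g_0,\dots,g_k)$, for $1\le i\le k$, and for $\lambda\in\Lambda$, put
$$
W_{i,\lambda}g=\varphi_{0,\lambda}(D)g_i-\varphi_{i,\lambda}(D)g_0 .
$$
Since $\varphi_{0,\lambda}\varphi_i-\varphi_{i,\lambda}\varphi_0=\varphi_i(\lambda)A_\lambda$, we have
\begin{equation}\label{E:W}
W_{i,\lambda}\Sn f=\varphi_i(\lambda)\,A_\lambda(D)f .
\end{equation}

\begin{definition}
The tuple $g$ is \emph{compatible} if
\begin{align}
g_i*m_\alpha^{t_j}&=g_j*m_\alpha^{t_i}&&(0\le i<j\le k),\label{E:C1}\\
W_{i,\lambda}g&=0&&(1\le i\le k,\ \lambda\in\Lambda_0).\label{E:C2}
\end{align}
\end{definition}

By \eqref{E:W}, every tuple $\Sn f$ is compatible. For $k=1$, \eqref{E:C2} is the stronger necessary condition found in \cite[\S6]{WKGC}, imposed at each resonance. Our first theorem holds for all times.

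\begin{theorem}\label{T:range}
Let $s\in\R$ and $g\in(H^{s+\beta}_\loc)^{k+1}$. There is an $f\in H^s_\loc$ with $\Sn f=g$ if and only if $g$ is compatible and
\begin{equation}\label{E:series}
\sum_{\lambda\in\Lambda\setminus\Lambda_0}\frac{|\lambda|^2}{\rho(\lambda)^2}\,\|\chi\,W_{i,\lambda}g\|_{s+\beta}^2<\infty\qquad(1\le i\le k,\ \chi\in\D).
\end{equation}
A tuple $g\in\E^{k+1}$ equals $\Sn f$ for some $f\in\E$ if and only if it is compatible and satisfies \eqref{E:series} for every $s$. In both cases $f$ is determined up to a convergent sum of elements of the spaces $\E_\lambda$, $\lambda\in\Lambda_0$.
\end{theorem}

The next two theorems say exactly when the compatibility conditions suffice by themselves.

\begin{theorem}\label{T:loss}
Let $s\in\R$ and $\sigma\ge0$. Every compatible $g\in(H^{s+\beta}_\loc)^{k+1}$ equals $\Sn f$ for some $f\in H^{s-\sigma}_\loc$ if and only if the times are of type $\sigma$.
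\end{theorem}

\begin{theorem}\label{T:smooth}
The compatible tuples in $\E^{k+1}$ form the closure of $\Sn(\E)$. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item The times are of finite type.
\item Every compatible $g\in\E^{k+1}$ equals $\Sn f$ for some $f\in\E$.
\item Every compatible $g\in\E^{k+1}$ equals $\Sn f$ for some $f\in\D'$.
\item $\Sn(\E)$ is closed in $\E^{k+1}$.
\end{enumerate}
\end{theorem}

For $k=1$ and $\Lambda_0=\emptyset$, the equivalence of (i) and (ii) is the result of \cite{WKGC} for ratios which are not $j_\nu$-rational. We begin the proofs with an algebraic observation.

\begin{lemma}\label{T:reduced}
Suppose that $g$ is compatible and $g_0=0$. Then $A(D)g_i=0$ and $W_{i,\lambda}g=A_\lambda(\lambda)P_\lambda g_i$ for $1\le i\le k$. For $\lambda\in\Lambda\setminus\Lambda_0$, choose $j\ge1$ with $|\varphi_j(\lambda)|=\rho(\lambda)$ and put
\begin{equation}\label{E:vl}
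v_\lambda=\frac{W_{j,\lambda}g}{A_\lambda(\lambda)\,\varphi_j(\lambda)}\in\E_\lambda .
\end{equation}
Then $g=\sum_{\lambda\in\Lambda\setminus\Lambda_0}\Sn v_\lambda$. The series converges in $(\D')^{k+1}$, and in $\E^{k+1}$ if $g$ is smooth.
\end{lemma}

\begin{proof}
The first assertions follow from \eqref{E:C1} and the definitions. Applying $A_\lambda(D)$ to \eqref{E:C1} gives $\varphi_i(\lambda)P_\lambda g_j=\varphi_j(\lambda)P_\lambda g_i$. Since $v_\lambda=P_\lambda g_j/\varphi_j(\lambda)$, we get
$$
\varphi_i(D)v_\lambda=\varphi_i(\lambda)v_\lambda=P_\lambda g_i\quad(i\ge1),\qquad \varphi_0(D)v_\lambda=0 .
$$
For $\lambda\in\Lambda_0$ we have $P_\lambda g_i=0$ by \eqref{E:C2}. Now apply Lemma \ref{T:kernel}(c) to each $g_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:range}]
If $g=\Sn f$ with $f\in H^s_\loc$, then \eqref{E:series} follows from \eqref{E:W} and Lemma \ref{T:kernel}(a).

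Conversely, let $g$ be compatible and satisfy \eqref{E:series}. By Lemma \ref{T:onto} there is an $f_0\in H^s_\loc$ with $A(D)f_0=g_0$. By the necessity just proved, $g-\Sn f_0$ satisfies the same hypotheses as $g$. So we may assume that $g_0=0$. Define $v_\lambda$ by \eqref{E:vl}. Lemma \ref{T:kernel}(b) with $\tau=s+\beta$, together with \eqref{E:Al}, gives
$$
\Big\|\chi\sum_{\lambda\in\Lambda'}v_\lambda\Big\|_s^2\le C\sum_{i=1}^k\sum_{\lambda\in\Lambda'}\frac{|\lambda|^2}{\rho(\lambda)^2}\,\|\chi_1W_{i,\lambda}g\|_{s+\beta}^2
$$
for every finite $\Lambda'\subset\Lambda\setminus\Lambda_0$. Hence $f=\sum v_\lambda$ converges in $H^s_\loc$, and $\Sn f=g$ by Lemma \ref{T:reduced}.

If $g$ is smooth, we choose $f_0$ smooth. The $v_\lambda$ do not depend on $s$, so the series converges in $\E$ when \eqref{E:series} holds for all $s$.

Finally, suppose that $\Sn f=0$. Then $f=\sum P_\lambda f$ and $\varphi_i(\lambda)P_\lambda f=0$ for all $i$, so only the terms with $\lambda\in\Lambda_0$ survive. Conversely, $\Sn$ annihilates $\E_\lambda$ for $\lambda\in\Lambda_0$.
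\end{proof}

For the negative parts of the other two theorems we use the plane waves $e_\lambda(x)=\exp(\sqrt{-1}\,\lambda x_1)$. Since $\im\lambda$ is bounded, the inequality $\jb{\xi+\xi'}^\tau\le\jb\xi^\tau\jb{\xi'}^{|\tau|}$ shows that, for fixed $\tau$ and fixed nonzero $\chi\in\D$,
\begin{equation}\label{E:plane}
\|\chi e_\lambda\|_\tau\asymp|\lambda|^\tau,\qquad\lambda\in\Lambda .
\end{equation}

\begin{lemma}\label{T:test}
Let $\lambda_1,\lambda_2,\dots$ be distinct points of $\Lambda\setminus\Lambda_0$, and suppose that $g=\sum_lc_l\,\Sn e_{\lambda_l}$ converges in $(\D')^{k+1}$. Then $g$ is compatible. If $g=\Sn f$ with $f\in\D'$, then
$$
\sum_l|c_l|^2|\lambda_l|^{2\tau}<\infty
$$
for some $\tau\in\R$. If $f\in H^\tau_\loc$, this holds for that value of $\tau$.
\end{lemma}

\begin{proof}
Compatibility passes to limits. Applying \eqref{E:W} to $f$ and to each $e_{\lambda_l}$, with an index $i$ for which $\varphi_i(\lambda_l)\ne0$, we find that $A_{\lambda_l}(D)f=c_lA_{\lambda_l}(\lambda_l)e_{\lambda_l}$. Fix $\chi\ne0$ and let $\chi_1f\in H^\tau$. The conclusion follows from Lemma \ref{T:kernel}(a), \eqref{E:Al} and \eqref{E:plane}.
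\end{proof}

\begin{proof}[Proof of Theorem \ref{T:loss}]
Suppose that the times are of type $\sigma$. By Lemma \ref{T:onto} we may again assume that $g_0=0$. Then $W_{i,\lambda}g=A_\lambda(D)g_i\in\E_\lambda$. For $\lambda\notin\Lambda_0$, Lemma \ref{T:kernel}(b) with a single term and \eqref{E:rho} give
\begin{equation}\label{E:gain}
\begin{aligned}
\|\chi W_{i,\lambda}g\|_{s-\sigma+\beta}&\le C|\lambda|^{-\sigma-\beta}\|\chi_1A_\lambda(D)g_i\|_{s+2\beta}\\
&\le C'\rho(\lambda)\,\|\chi_1A_\lambda(D)g_i\|_{s+2\beta}.
\end{aligned}
\end{equation}
By Lemma \ref{T:kernel}(a), applied to $g_i\in H^{s+\beta}_\loc$, condition \eqref{E:series} holds with $s-\sigma$ in place of $s$. Theorem \ref{T:range} now provides $f$.

Suppose that the times are not of type $\sigma$. By \eqref{E:rho} there are distinct $\lambda_l\in\Lambda\setminus\Lambda_0$ with $\rho(\lambda_l)\le2^{-l}|\lambda_l|^{-\beta-\sigma}$. Put $c_l=|\lambda_l|^{\sigma-s}$. By \eqref{E:plane}, the series $g=\sum c_l\Sn e_{\lambda_l}$ converges in $(H^{s+\beta}_\loc)^{k+1}$. But $\sum|c_l|^2|\lambda_l|^{2(s-\sigma)}$ diverges. By Lemma \ref{T:test}, $g$ is compatible and has no solution in $H^{s-\sigma}_\loc$.
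\end{proof}

\begin{proof}[Proof of Theorem \ref{T:smooth}]
The compatible tuples form a closed subspace containing $\Sn(\E)$. By Lemmas \ref{T:onto} and \ref{T:reduced}, each of them is a limit of elements of $\Sn(\E)$. This proves the first assertion and the equivalence of (ii) and (iv). Clearly (ii) implies (iii).

Assume (i), and let $g$ be smooth and compatible. We reduce to $g_0=0$ by means of a smooth $f_0$. Then \eqref{E:gain} holds for every $s$, and hence so does \eqref{E:series}. Theorem \ref{T:range} gives (ii).

If (i) fails, there are distinct $\lambda_l\in\Lambda\setminus\Lambda_0$ with $|\lambda_l|\ge2$ and $\rho(\lambda_l)\le|\lambda_l|^{-2l}$. Put $c_l=|\lambda_l|^l$. Then $\sum c_l\Sn e_{\lambda_l}$ converges in $\E^{k+1}$, while $\sum|c_l|^2|\lambda_l|^{2\tau}$ diverges for every $\tau$. By Lemma \ref{T:test}, (iii) fails.
\end{proof}

\section{Properties of the set of times of finite type}\label{S:arith}

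The type depends only on $\nu$ and on the ratios $\theta_i=t_i/t_0$, and finitely many zeros do not affect it. So the times are of type $\sigma$ exactly when there is a $c>0$ such that
$$
d_l:=\max_{1\le i\le k}\dist(\theta_ia_l,Z)
$$
is either $0$ or at least $c\,l^{-\sigma}$, for all large $l$. For large $l$, a point of $Z$ nearest to $\theta_ia_l$ is some $a_m$ with $m\asymp l$.

\subsection{Nonreal orders and rational ratios}
The argument for part (a) below is that of \cite[Lemma 6.2]{WKGC}. The use of the asymptotics of the zeros to treat special ratios is familiar from the deconvolution literature; see \cite{BY}.

\begin{proposition}\label{T:special}
\begin{enumerate}[\rm(a)]
\item If $\nu\notin\R$, all collections of times are of type $0$ and have finitely many resonances.
\item Let $\nu\in\R$, $k=1$, and $t_1/t_0=p/q$ in lowest terms. If $(q-p)\gamma\notin\Z$ or $\nu=\pm1/2$, the times are of type $0$. Otherwise they are of type $1$ and of no smaller type.
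\end{enumerate}
\end{proposition}

\begin{proof}
Write $\theta=\theta_1$. By \eqref{E:zeros}, $\im(a_m-\theta a_l)$ tends to $\pi(1-\theta)\im\nu/2$ as $m,l\to\infty$. This proves (a).

In (b), for $m\asymp l$ we have
$$
q(a_m-\theta a_l)=\pi\big(qm-pl+(q-p)\gamma\big)+O(1/l).
$$
If $(q-p)\gamma\notin\Z$, this is bounded away from $0$ for large $l$. Otherwise the expression in parentheses is an integer, and it vanishes for infinitely many pairs of positive integers $m,l$. Only these pairs matter. For them $m+\gamma=\theta(l+\gamma)$, and \eqref{E:McMahon} gives
$$
a_m-\theta a_l=\frac{(4\nu^2-1)(\theta-\theta^{-1})}{8\pi(l+\gamma)}+O(l^{-3}).
$$
If $\nu\ne\pm1/2$, this has modulus $\asymp1/l$. If $\nu=\pm1/2$, it vanishes, since then $a_m=\pi(m+\gamma)$ exactly.
\end{proof}

For example, circular means in the plane have $\nu=0$ and $\beta=1/2$. For radii in the ratio $2:1$, compatible data in $H^{s+1/2}_\loc$ always have a solution in $H^s_\loc$. For the ratio $5:1$, exactly one further derivative is lost.

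\subsection{The type of almost all times}
The proof of the next theorem adapts classical arguments from metric Diophantine approximation.

\begin{theorem}\label{T:metric}
Let $\nu$ be real. For almost every $\theta=(\theta_1,\dots,\theta_k)\in(0,\infty)^k$, the times are of type $\sigma$ if and only if $\sigma>1/k$. The set of $\theta$ which are not of finite type has Hausdorff dimension zero.
\end{theorem}

\begin{proof}
If the times are not of type $\sigma>0$, then $d_l<l^{-\sigma}$ for infinitely many $l$. Within a compact subset of $(0,\infty)^k$, the set where $d_l<l^{-\sigma}$ is covered by $O(l^k)$ cubes of side $O(l^{-1-\sigma})$. Hence the set of $\theta$ not of type $\sigma$ has Hausdorff dimension at most $(k+1)/(1+\sigma)$. This is less than $k$ when $\sigma>1/k$, and it tends to $0$ as $\sigma\to\infty$.

It remains to show that almost no $\theta$ is of type $1/k$. For a positive integer $X$ consider the lattice of covolume $1$
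$$
L_X(\theta)=\big\{\big(l/X,\;X^{1/k}(l\theta-m)\big):l\in\Z,\ m\in\Z^k\big\}\subset\R^{k+1},
$$
and use the maximum norm. Let $0<\varepsilon<1$. In any unit cube, the set of $\theta$ for which $L_X(\theta)$ has a nonzero vector of norm at most $\varepsilon$ has measure at most
$$
\varepsilon X\,(2\varepsilon X^{-1/k})^k=2^k\varepsilon^{k+1}.
$$
By Fatou's lemma, for almost every $\theta$ there is an $\varepsilon>0$ such that, for infinitely many $X$, there is no such vector. By Minkowski's second theorem these lattices have covering radius at most some $K=K(\varepsilon,k)$.

Approximate the point with coordinates $2K$ and $X^{1/k}\gamma(1-\theta_i)$, $1\le i\le k$, by a lattice point. We obtain integers $l,m_1,\dots,m_k$ with
$$
KX\le l\le3KX,\qquad|\theta_i(l+\gamma)-(m_i+\gamma)|\le KX^{-1/k}.
$$
By \eqref{E:zeros}, almost every $\theta$ therefore lies, for some integer $K'$, in infinitely many of the cubes with center $(a_{m_i}/a_l)_{1\le i\le k}$ and radius $K'l^{-1-1/k}$.

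We now use a lemma of Cassels \cite{Cas}: if the radii of a sequence of cubes tend to $0$, then multiplying them by a fixed factor $\delta\in(0,1)$ changes the set of points lying in infinitely many cubes only by a null set. (A point lying in infinitely many of the large cubes is not a density point of the complement of the union of any tail of the small ones.) We apply this to the cubes with centers in a bounded set, for countably many $K'$ and $\delta$. It gives $\liminf_l l^{1/k}d_l=0$ for almost every $\theta$. Only countably many $\theta$ are resonant, so almost no $\theta$ is of type $1/k$.
\end{proof}

\subsection{Resonant times for varying $\nu$}
For fixed $\nu$ there are only countably many $j_\nu$-rational numbers, so Theorem \ref{T:metric} says nothing about them. We let $\nu$ vary instead. Recall that a set is \emph{residual} if it contains a countable intersection of dense open sets.

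\begin{theorem}\label{T:resonant}
\begin{enumerate}[\rm(a)]
\item There is a set $\mathcal N\subset\R$ of Hausdorff dimension zero such that, for $\nu\notin\mathcal N$, every resonant collection of times is of finite type and has finitely many resonances. For almost every real $\nu$, all such collections are of type $\sigma$ for every $\sigma>1$.
\item For all but countably many $\nu>-1$, every resonant pair of times has exactly one resonance.
\item For $\nu$ in a residual subset of $(-1,\infty)$, no resonant pair of times is of finite type.
\end{enumerate}
\end{theorem}

Given a function $\theta(\nu)$, we write
$$
F_{m,l}(\nu)=a_m(\nu)-\theta(\nu)\,a_l(\nu).
$$
Part (c) will follow from the next lemma.

\begin{lemma}\label{T:Baire}
Let $\theta\colon(-1,\infty)\to(0,\infty)\setminus\{1\}$ be real analytic, and suppose that $\theta$ is not a rational constant. Then, for a residual set of $\nu$, a pair of times with ratio $\theta(\nu)$ is not of finite type.
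\end{lemma}

\begin{proof}
We claim that in every open interval some $F_{m,l}$, with $l$ arbitrarily large, takes both signs. If $\theta$ is not constant, choose $\nu_1,\nu_2$ in the interval and $x\in\R$ with $\theta(\nu_1)<x<\theta(\nu_2)$. With $m=\lfloor xl\rfloor$, \eqref{E:zeros} gives $F_{m,l}(\nu)/l\to\pi(x-\theta(\nu))$ as $l\to\infty$, and the claim follows.

If $\theta$ is an irrational constant, fix $\nu_*$ in the interval. By Kronecker's theorem there are $m,l\to\infty$ with $m-\theta l\to-(1-\theta)(\nu_*/2-1/4)$. Then $F_{m,l}(\nu)\to\pi(1-\theta)(\nu-\nu_*)/2$, and the claim follows again.

By the intermediate value theorem, the open set
$$
O_N=\{\nu>-1:\ 0<|F_{m,l}(\nu)|<l^{-N}\text{ for some $m$ and some $l\ge N$}\}
$$
is therefore dense. Let $\nu\in\bigcap_NO_N$. Since $Z$ is separated, for every large $N$ there is an $l\ge N$ with $0<d_l<l^{-N}$. So the times are not of finite type.
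\end{proof}

\begin{proof}[Proof of Theorem \ref{T:resonant}]
(a) By Proposition \ref{T:special}(a) we need only consider real $\nu$. If the times are resonant, then $\theta_1$ is $j_\nu$-rational. For $\sigma>0$, let $\mathcal N_\sigma$ be the set of real orders $\nu$ for which some positive $j_\nu$-rational $\theta\ne1$ satisfies
$$
\dist(\theta a_l,Z)<l^{-\sigma}\qquad\text{for infinitely many }l .
$$
If $\nu\notin\mathcal N_\sigma$, every resonant collection is of type $\sigma$ and has finitely many resonances. We will show that $\mathcal N_\sigma$ has Hausdorff dimension at most $2/\sigma$, and that it has measure zero if $\sigma>1$. Part (a) then follows, with $\mathcal N=\bigcap_\sigma\mathcal N_\sigma$.

The zeros of $j_\nu$ are simple, so they are locally holomorphic functions of $\nu$. By second countability, all the pairs $(\nu,\theta)$ in question lie on countably many graphs of analytic functions $\theta(\nu)$, each defined on an open interval on which $\re\theta>0$ and $\theta\ne1$. If $\im\theta$ is not identically zero, then $\theta(\nu)$ is real for only countably many $\nu$, and these can be ignored. Otherwise, apart from a countable set, the interval is a countable union of compact intervals $J$ on which either $\theta$ is constant or $\theta'$ does not vanish.

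Fix such a $J$. For large $l$ only indices $m\asymp l$ are relevant, and \eqref{E:zeros} gives
$$
F_{m,l}'(\nu)=\frac\pi2\,(1-\theta(\nu))-\theta'(\nu)\,a_l(\nu)+O(1/l)
$$
uniformly on $J$. If $\theta$ is constant, then $|F'_{m,l}|\ge c>0$, and the set $\{\nu\in J:|F_{m,l}(\nu)|<l^{-\sigma}\}$ is empty for all but $O(1)$ values of $m$. If $\theta'$ does not vanish, then $|F'_{m,l}|\ge c\,l$, and there are $O(l)$ values of $m$. In either case, the set of $\nu\in J$ with $\dist(\theta(\nu)a_l(\nu),Z)<l^{-\sigma}$ is covered by $O(l)$ intervals of total length $O(l^{-\sigma})$. The series $\sum_l l\cdot l^{-\sigma\kappa}$ converges for $\kappa>2/\sigma$, which gives the bound on the dimension. The Borel-Cantelli lemma gives the assertion about the measure.

(b) Two different resonances give an equation $a_p(\nu)/a_q(\nu)=a_m(\nu)/a_l(\nu)$ with $p\ne q$ and $(m,l)\ne(p,q)$. Both sides are analytic on $(-1,\infty)$, so it suffices to show that the equation does not hold identically. Recall that $a_m(1/2)=\pi m$ and $a_m(-1/2)=\pi(m-1/2)$. If the equation held at both of these orders, we would have
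$$
pl=mq\qquad\text{and}\qquad(2p-1)(2l-1)=(2m-1)(2q-1).
$$
Hence $p+l=m+q$, so the pairs $p,l$ and $m,q$ coincide up to order. Since $p\neq q$, this forces $(m,l)=(p,q)$, a contradiction.

(c) For $\nu>-1$ the ratio of a resonant pair is one of the countably many functions $a_p(\nu)/a_q(\nu)$, $p\ne q$. None of them is constant, since $p/q\ne(2p-1)/(2q-1)$. Apply Lemma \ref{T:Baire} to each of them and intersect the resulting residual sets.
\end{proof}

We can now answer the question raised in \cite[Remark 6.12]{WKGC}. Note that $\nu>-1$ means $\alpha>-n/2$.

\begin{corollary}\label{T:answer}
Consider two times whose ratio is $j_\nu$-rational.
\begin{enumerate}[\rm(a)]
\item For all $\alpha$ outside a subset of $\R$ of Hausdorff dimension zero, and for every such pair of times, a pair $g\in\E^2$ belongs to $\Sn(\E)$ if and only if it satisfies the finitely many equations $W_{1,\lambda}g=0$, $\lambda\in\Lambda_0$. If moreover $\alpha>-n/2$, there is just one equation.
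\item For a residual set of $\alpha>-n/2$, and for every such pair of times, $\Sn(\E)$ is not closed. Thus no family of continuous linear conditions characterizes it. Some smooth pairs satisfy every such condition that the snapshots satisfy, but have no solution even in $\D'$.
\end{enumerate}
\end{corollary}

\begin{proof}
For $\lambda\in\Lambda_0$, applying $-\Delta-\lambda^2$ to the equation $W_{1,\lambda}g=0$ gives \eqref{E:C1}. So the equations in (a) are equivalent to compatibility. Both parts now follow from Theorems \ref{T:smooth} and \ref{T:resonant}, once we add the countable set in Theorem \ref{T:resonant}(b) to $\mathcal N$.
\end{proof}

Proposition \ref{T:special}, Lemma \ref{T:Baire} with constant $\theta$, and Theorem \ref{T:smooth} also give the following.

\begin{corollary}
For two fixed times, the compatibility conditions characterize the smooth snapshots for every admissible $\alpha$ if and only if $t_1/t_0$ is rational.
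\end{corollary}

\begin{remark}
For $\nu=\pm1/2$ the $j_\nu$-rational numbers are rational, so all resonant pairs are of type $0$. For any other given real order, we do not know whether every resonant pair is of finite type, nor whether it must have finitely many resonances. For $\nu\ge0$ with $\nu\ne1/2$, a theorem of Binyamini, Kiro, Kozma and Pila \cite[Theorem 1.2]{BKKP} implies that the number of resonances of modulus at most $H$ is $O(H^\varepsilon)$ for every $\varepsilon>0$. The theorems of Section \ref{S:main} do not depend on the answers to these questions.
\end{remark}

\end{document}
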